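\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{conjecture}{Conjecture}[section]
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Full rainbow matchings in equivalence relations\\ with a polylogarithmic error term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the edges of a simple graph are coloured with $n$ colours, and that each colour class is a disjoint union of non-trivial cliques covering at least $2n+C\log^2 n$ vertices, where $C$ is a large absolute constant. We prove that there is a matching which uses every colour exactly once. This solves a problem of Munh\'a Correia and Yepremyan arising from Grinblat's work on algebras of sets. More generally, a multigraph of edge-multiplicity at most $\mu$ has such a matching whenever each of its $n$ colour classes has a fractional matching of size $n+C\mu^2\log^2 n$.
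\end{abstract}

\section{Introduction}

While studying unions of algebras of sets, Grinblat~\cite{G} arrived at the following question. Given equivalence relations $A_1,\dots,A_n$ on a finite set, when can one choose $2n$ distinct elements $x_1,y_1,\dots,x_n,y_n$ such that $x_i$ and $y_i$ are equivalent in $A_i$ for every $i$? To translate this into graph theory, join two elements by an edge of colour $i$ if they are equivalent in $A_i$. Each colour class of the resulting multigraph is a disjoint union of non-trivial cliques. We want a \emph{full rainbow matching}, meaning a matching with exactly one edge of each colour.

Let $\nu(n)$ be the least number such that a full rainbow matching exists whenever each colour class covers at least $\nu(n)$ vertices. After work of Grinblat, of Nivasch and Omri~\cite{NO}, and of Clemens, Ehrenm\"uller and Pokrovskiy~\cite{CEP}, it was proved by Munh\'a Correia and Sudakov~\cite{CS} that $\nu(n)=3n-2$ for large $n$. The extremal example consists of $n-1$ disjoint triangles whose edges appear in all $n$ colours. The authors of~\cite{CEP} therefore asked for the corresponding number $\nu'(n)$ when the graph has to be simple.

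Munh\'a Correia and Yepremyan~\cite{CY} showed that $\nu'(n)=2n+o(n)$, and their proof allows edge-multiplicities up to $\sqrt n/\log^2n$. Munh\'a Correia, Pokrovskiy and Sudakov~\cite{CPS} proved that $2n+2\mu+O(n/(\log n)^{1/4})$ vertices suffice when the multiplicity is at most $\mu$. Delcourt and Postle~\cite{DP} obtained an error term $n^{1-\alpha}$ for $\mu\le n^{1-\beta}$, where $\alpha=\alpha(\beta)>0$. All these error terms are polynomial in $n$, even for simple graphs. In~\cite{CY} a sub-polynomial error term is asked for, and Problem~2 there asks specifically whether $\nu'(n)\le 2n+O(\log^2n)$. We show that the answer is yes.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that the following holds for all $n\ge2$ and $\mu\ge1$. Let $G$ be a multigraph of edge-multiplicity at most $\mu$ whose edges are coloured with $n$ colours. If each colour class is a disjoint union of non-trivial cliques covering at least $2n+C\mu^2\log^2n$ vertices, then $G$ has a full rainbow matching. In particular, $\nu'(n)\le 2n+C\log^2n$.
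\end{theorem}

For $\mu=\sqrt n/\log^2n$ the error term is $O(n/\log^2 n)$, so Theorem~\ref{thm:main} also contains the main theorem of~\cite{CY}. Some error term is needed, because the addition table of $\mathbb Z_n$ shows that $\nu'(n)>2n$ for even $n$.

\subsection{The Brualdi--Ryser--Stein conjecture and its relatives}

A Latin square of order $n$ is the same thing as a proper edge-colouring of $K_{n,n}$ with $n$ colours, and its partial transversals are the rainbow matchings of this colouring.

\begin{conjecture}[Brualdi, Ryser, Stein]
Every proper edge-colouring of $K_{n,n}$ with $n$ colours has a rainbow matching of size $n-1$, and one of size $n$ when $n$ is odd.
\end{conjecture}

Woolbright~\cite{W} and Brouwer, de Vries and Wieringa~\cite{BVW} found rainbow matchings of size $n-O(\sqrt n)$. Shor~\cite{S} and Hatami and Shor~\cite{HS} reached $n-O(\log^2n)$, which is where the form of the problem in~\cite{CY} comes from. Keevash, Pokrovskiy, Sudakov and Yepremyan~\cite{KPSY} improved this to $n-O(\log n/\log\log n)$, and Montgomery~\cite{M} proved that $n-1$ can be attained for all large $n$. These three later arguments rely on the host graph being complete bipartite or pseudorandom. In Theorem~\ref{thm:main} the host graph is arbitrary, different colours may cover different vertices, and the colouring need not be proper.

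Arbitrary host graphs also appear in the following conjecture.

\begin{conjecture}[Aharoni and Berger~\cite{AB}]\label{conj:AB}
Any $n$ matchings of size $n+1$ in a bipartite multigraph have a full rainbow matching.
\end{conjecture}

Gao, Ramadurai, Wanless and Wormald~\cite{GRWW} conjectured the same for matchings of size $n+2$ in any multigraph. Pokrovskiy~\cite{P} proved Conjecture~\ref{conj:AB} asymptotically, and in~\cite{CPS} both conjectures are proved with polynomial error terms. A related conjecture of Alspach~\cite{A} says that a simple $2d$-regular graph whose $d$ colour classes are $2$-factors has a full rainbow matching. In~\cite{CPS} this is shown for graphs with at least $2d+d^{3/4+o(1)}$ vertices.

\subsection{Overview of the proof}

A \emph{fractional matching} in a graph gives non-negative weights to the edges so that the total weight at each vertex is at most $1$. Its \emph{size} is the sum of the weights. The only property of the colour classes that we use is that they have large fractional matchings.

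\begin{theorem}\label{thm:frac}
There is a constant $C$ such that the following holds for all $n\ge2$ and $\mu\ge1$. Let $G$ be a multigraph of edge-multiplicity at most $\mu$ whose edges are coloured with $n$ colours. If each colour class has a fractional matching of size at least $n+C\mu^2\log^2n$, then $G$ has a full rainbow matching.
\end{theorem}

A $2$-factor has a fractional matching with all weights $1/2$, so we immediately get the following.

\begin{corollary}
Any $n\ge2$ edge-disjoint matchings of size at least $n+C\log^2n$ in a simple graph have a full rainbow matching. Alspach's conjecture holds for $d\geq 2$ and all graphs with at least $2d+2C\log^2d$ vertices.
\end{corollary}

The proof does not use the nibble or absorption. We study nested families of almost full rainbow matchings which are closed under a local move. This idea comes from Shor~\cite{S} and Hatami and Shor~\cite{HS}, and our sets $D$ below imitate the Gallai--Edmonds decomposition (see~\cite{LP}). The sequences of moves that we construct are switching paths in the sense of Pokrovskiy~\cite{P}. As in~\cite{KPSY}, we keep them short by means of expansion.

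The new ingredient is the source of the expansion. We do not need the matching to be random. Instead, we use the nested families to uncover a small \emph{random set of vertices}. As in the theorem of Alon and Roichman~\cite{AR} on random Cayley graphs, the edges at these vertices form an expander, and they do so whatever the matching looks like.

\section{A Probability Tool}

We need one concentration inequality. The norm of a matrix is its largest singular value.

\begin{prop}[Matrix Freedman inequality, {\cite[Corollary 1.3]{T}}]\label{prop:freedman}
Let $X_1,\dots,X_m$ be a martingale difference sequence of real $d_1\times d_2$ matrices with $\|X_j\|\le b$. Write $\mathbb E_{j-1}$ for the expectation given the first $j-1$ steps. Suppose that $\sum_j\mathbb E_{j-1}[X_jX_j^{\mathsf T}]$ and $\sum_j\mathbb E_{j-1}[X_j^{\mathsf T}X_j]$ always have norm at most $v$. Then, for all $t\ge0$,
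\[
\mathbb P\Big[\Big\|\sum_jX_j\Big\|\ge t\Big]\le(d_1+d_2)\exp\Big(-\frac{t^2}{2v+2bt/3}\Big).
\]
\end{prop}

\section{Proof of Theorem 1}

\begin{proof}
In each monochromatic clique of order $r$, give every edge weight $1/(r-1)$. Each vertex of a colour class then has total weight $1$ in that colour. So each colour class has a fractional matching whose size is half the number of vertices it covers. Theorem~\ref{thm:main} now follows from Theorem~\ref{thm:frac}, with the constant doubled.
\end{proof}

\section{Informal Treatment of Theorem 2}

This section only motivates the proof. Suppose that a rainbow matching misses just one colour $c$ and cannot be extended. If $u$ is an uncovered vertex and $uv$ has colour $c$, then we can insert $uv$ and remove the edge at $v$. Now another colour is missing and another vertex is uncovered. Let $\Gamma$ and $D$ be the sets of colours and vertices which can be made missing, or uncovered, by repeating this move.

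Since the colour classes are large, counting shows that each $c\in\Gamma$ has edges which would give a contradiction if $c$ were missing and their ends in $D$ were uncovered \emph{at the same time}. This is the difficulty. The sequence of moves which uncovers a vertex may be very long, and it may put $c$ in a place from which it cannot be retrieved.

We deal with this in two steps. First we use long sequences, over which we have no control, to uncover a random sample of vertices of $D$, one after another. Once a sampled vertex is uncovered, we forbid its use. This costs each colour $O(\mu\log n)$ of its weight. It may happen that the number of covered vertices in $D$ shrinks by a factor $1-\Omega(1/\mu)$, and then we start again with the smaller set. That can happen only $O(\mu\log n)$ times, which explains the bound in the theorem. So at some point we obtain a fair sample of $D$, all of it uncovered.

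In the second step we make moves only at the sampled vertices. The edges at these vertices form an expander between colours and vertices. Hence almost any edge of the matching can be removed by $O(\log n)$ moves, and three such sequences can be kept disjoint. Thus two vertices and a colour can be released simultaneously. A final count shows that the few edges which are out of reach cannot spoil the argument.

\section{Proof of Theorem 2}

Logarithms are to base $2$. Put
\[
\eta=10^{-5},\qquad \lambda=\lceil\log n\rceil,\qquad k=\frac{100\mu\lambda}{\eta^2},\qquad \delta=\frac{\eta}{2\mu},\qquad I=\Big\lceil\frac{\log(2n)}{\delta}\Big\rceil .
\]
Let $K=C\mu^2\log^2n$, where the absolute constant $C$ is large enough that $K\ge10kI$.

If $K\ge n$, then no $2n-2$ vertices meet all edges of a colour class, and a full rainbow matching can be chosen greedily. So assume that $K<n$. In particular $n$ is large. Every graph has a maximum fractional matching with all weights in $\{0,\frac12,1\}$ (see~\cite{LP}). We may therefore delete edges so that each colour class is a simple graph with at most $4n+2$ edges, and assume that the vertex set $V$ has size at most $10n^2$.

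Given fractional matchings $x_c$ of the colour classes, we write
\[
x_c(X,Y)=\sum_{u\in X}\sum_{v\in Y}x_c(uv)\qquad\text{and}\qquad x_c(X)=x_c(X,V).
\]
Thus $x_c(v)\le1$ for each vertex $v$, the number $x_c(V)$ is twice the size of $x_c$, and $\sum_cx_c(uv)\le\mu$ for each pair $uv$.

Suppose that $G$ has no full rainbow matching. Delete colours for as long as this remains true, and let $N\le n$ be the number of colours left. A \emph{state} is a rainbow matching with $N-1$ edges. States exist by minimality. Each state has one \emph{missing} colour, and we call the vertices that it does not cover \emph{free}.

Let $c$ be missing from a state, let $u$ be free, and let $uv$ be an edge of colour $c$. Then $v$ is covered, since there is no full rainbow matching. Say it is covered by $vw$. Replacing $vw$ by $uv$ gives another state, and we call this a \emph{move at $u$}. It can be undone by a move at $w$.

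Let $R$ be a state and let $Z$ be a set of vertices which are free in $R$. The \emph{family} $\cF=\cF(R,Z)$ consists of all states which can be reached from $R$ by moves at vertices outside $Z$. The vertices of $Z$ are free in all these states, and any two states of $\cF$ can be reached from each other. We use the following notation.
\begin{itemize}
\item $\Gamma$ is the set of colours which are missing from some state of $\cF$, and $s=|\Gamma|$.
\item $D$ is the set of vertices outside $Z$ which are free in some state of $\cF$.
\item An edge of a state of $\cF$ is \emph{active} if its colour lies in $\Gamma$, and \emph{fixed} otherwise. No move removes a fixed edge, so all states of $\cF$ have the same fixed edges. We write $F$ for the set of their ends.
\item $p$ is the number of vertices of $D$ covered by a state of $\cF$. It equals $2(N-1)-|V\setminus(D\cup Z)|$, so it does not depend on the state.
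\end{itemize}
We say that $\cF$ has \emph{surplus $\sigma$} if each colour $c\in\Gamma$ has a fractional matching $x_c$ with $x_c(D)\ge p+\sigma$. We record four simple facts.

\begin{itemize}
\item[(F1)] \emph{Every active edge of a state of $\cF$ has an end in $D$. Hence $s-1\le p\le 2(s-1)$.}

Indeed, some sequence of moves removes this edge, and the first move which does so frees one of its ends. For the inequalities, note that there are $s-1$ active edges and that $D\cap F=\emptyset$.

\item[(F2)] \emph{Suppose that, in a state of $\cF$, the colour $c$ is missing and $u\in D$ is free. If $uv$ has colour $c$, then $v$ is covered by an active edge whose other end lies in $D$.}

This follows by making the move at $u$.

\item[(F3)] \emph{If $\cF$ has surplus $\sigma$, then $p\ge\sigma$.}

Indeed, in any state the missing colour has weight at least $\sigma$ at the free vertices of $D$. By (F2) all this weight goes to the $p$ partners of the covered vertices of $D$.

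\item[(F4)] \emph{Let $S\subseteq D$ be free in a state $R'\in\cF$, and let $\cF'=\cF(R',Z\cup S)\subseteq\cF$ have parameters $D'$ and $p'$. Then $p-p'=|D\setminus(S\cup D')|$. If the $x_c$ show that $\cF$ has surplus $\sigma$, then $\cF'$ has surplus $\sigma-\max_{c\in\Gamma}x_c(S)$.}

Indeed, all vertices of $D\setminus(S\cup D')$ are covered in $R'$. This gives the equality, and then $x_c(D')\ge x_c(D)-x_c(S)-(p-p')$.
\end{itemize}
When we pass from $\cF$ to $\cF'$ as in (F4), we say that we \emph{block} $S$. The main step of the proof is the following lemma.

\begin{lemma}\label{lem:main}
If a family with parameter $p$ has surplus $\sigma\ge K$, then there is a family with parameter $p'\le(1-\delta)p$ and surplus $\sigma-10k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Take any state $R$ and consider $\cF(R,\emptyset)$. Here $|V\setminus D|=2(N-1)-p$. So the given fractional matchings satisfy
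\[
x_c(D)\ge2(n+K)-|V\setminus D|\ge p+2K,
\]
and this family has surplus $2K$. Since $10kI\le K$, we can apply Lemma~\ref{lem:main} $I$ times in a row. We end with a family of surplus $K$ for which $p\le 2n(1-\delta)^I\le1$. This contradicts (F3).
\end{proof}

\section{Proof of Lemma 1}

Fix a family $\cF$ with surplus $\sigma\ge K$. Throughout this section the symbols $Z,\Gamma,s,D,F,p$ and the words \emph{active} and \emph{fixed} refer to $\cF$. By (F1) and (F3) we have $K\le\sigma\le p\le2s$. After scaling down the fractional matchings, we may assume that
\begin{equation}\label{eq:scale}
x_c(D)=p+\sigma\le4s\qquad\text{for all }c\in\Gamma .
\end{equation}
Put $q=k/s$. Then $q\le1/2$, and also $\eta s\ge1$ and $\delta p\le\eta s/\mu$.

Suppose first that some $u\in D$ is joined to $F\cup Z$ by more than $\eta s$ colours of $\Gamma$. Pass to a state in which $u$ is free, and block $u$. By (F2), none of these colours is missing from any state of the new family. So their edges are never removed, and by (F1) each of these edges has an end in $D$. Hence $p'\le p-\eta s\le(1-\delta)p$, and by (F4) the surplus drops by at most $1$. We may therefore assume that
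\begin{equation}\label{eq:leak}
\sum_{c\in\Gamma}x_c(u,F\cup Z)\le\eta s\qquad\text{for all }u\in D .
\end{equation}

\subsection{Uncovering a random sample}

We run the following random process, starting with $\cF'=\cF$ and $S_1=S_2=\emptyset$. As long as the set $D'$ of the current family $\cF'$ contains a vertex that has not been examined, we examine one such vertex $u$. With probability $q$ we put it in $S_1$, with probability $q$ we put it in $S_2$, and otherwise we do nothing. If $u$ was put in $S_1$ or $S_2$, we pass to a state of $\cF'$ in which $u$ is free, block $u$, and call the resulting family $\cF'$.

Let $D_0\subseteq D$ be the set of vertices examined by the end. We call the vertices of $S_1\cup S_2$ \emph{labels}. For $u\in D$ let $M_u$ be the $\Gamma\times V$ matrix with entries $M_u(c,v)=x_c(uv)$, and put
\[
W=\sum_{u\in D_0}M_u,\qquad W_i=\sum_{u\in S_i}M_u\quad(i=1,2).
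\]
For $T\subseteq\Gamma$ and $X\subseteq V$ we write $W(T,X)$ and $W_i(T,X)$ for the sums of the entries in $T\times X$. Every entry of $W$ is at most $1$.

\begin{lemma}\label{lem:sample}
With positive probability, for both $i=1$ and $i=2$, the norm of $W_i-qW$ and the absolute values of all its row and column sums are at most $\eta k$.
\end{lemma}

\begin{proof}
The next vertex to be examined is determined by the past. So $W_i-qW$ is the sum of the martingale differences $(\mathbf 1_{u\in S_i}-q)M_u$, and each coefficient has conditional variance at most $q$.

The row sums of $M_u$ are at most $1$ and its column sums are at most $\mu$, so $\|M_u\|\le\sqrt\mu$. The symmetric matrices $\sum_{u\in D}M_uM_u^{\mathsf T}$ and $\sum_{u\in D}M_u^{\mathsf T}M_u$ have non-negative entries. Row $c$ of the first has sum at most $\mu x_c(D)\le4\mu s$, and row $v$ of the second has sum at most $\sum_{c\in\Gamma}x_c(v)\le s$. So both have norm at most $4\mu s$. In the same way,
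\[
\sum_{u\in D}M_u(c,V)^2\le4s\qquad\text{and}\qquad\sum_{u\in D}M_u(\Gamma,v)^2\le\mu s .
\]
Hence Proposition~\ref{prop:freedman} applies to $W_i-qW$, and to each of its row and column sums, with $b=\mu$, $v=4\mu k$ and $t=\eta k$. Each of these $O(n^2)$ events fails with probability $O(n^2)\exp(-\eta^2k/9\mu)=O(n^{-9})$.
\end{proof}

Fix such an outcome, and let $\cF'$ be the final family. By~\eqref{eq:scale} we have $x_c(S_i)=W_i(c,V)\le5k$ for all $c\in\Gamma$. So $\cF'$ has surplus $\sigma-10k$, by (F4). If $p'\le(1-\delta)p$, then Lemma~\ref{lem:main} is proved. We assume that this is not the case and derive a contradiction.

The set $D\setminus D_0$ is disjoint from $S_1\cup S_2\cup D'$, so (F4) gives
\begin{equation}\label{eq:unexamined}
|D\setminus D_0|\le\delta p\le\eta s/\mu .
\end{equation}
Together with Lemma~\ref{lem:sample}, this shows that for all $c\in\Gamma$, $T\subseteq\Gamma$ and $X\subseteq V$,
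\begin{align}
W_1(c,V)&\ge qp-2\eta k,\label{eq:row}\\
W_i(T,X)&\le q|T||X|+\eta k\sqrt{|T||X|}\qquad(i=1,2).\label{eq:mix}
\end{align}

Fix a state $R\in\cF'$. It belongs to $\cF$, and all labels are free in it. From now on we work in $\cF$, so moves at labels are allowed. Let $P$ be the set of partners in $R$ of the covered vertices of $D$. Then $|P|=p$, and by (F1) every active edge of $R$ has an end in $P$.

\subsection{Short sequences of moves}

A \emph{walk} from a colour $c_0\in\Gamma$ is a sequence of \emph{steps} $(a_1,v_1),\dots,(a_j,v_j)$, with $j\geq 0$, such that
\begin{itemize}
\item $a_1,\dots,a_j$ are distinct labels;
\item each $v_i$ is an end of an active edge $e_i$ of $R$, whose colour we call $c_i$;
\item for each $i$ there is an edge $a_iv_i$ of colour $c_{i-1}$.
\end{itemize}
The \emph{edges} of the walk are $e_1,\dots,e_j$, and its \emph{last colour} is $c_j$. Its \emph{vertices} are its labels and both ends of each of its edges.

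Call a pair $(R',B)$ \emph{admissible} if $R'\in\cF$, the set $B\subseteq V$ has size at most $20\lambda$, every edge of $R\triangle R'$ has both ends in $B$, and every edge of $R$ has both ends or neither end in $B$. Suppose that a walk starts at the colour missing from $R'$, that its edges are distinct and belong to $R'$, and that its labels lie outside $B$. Then we can \emph{carry it out} from $R'$, by making the moves at $a_1,\dots,a_j$ in turn. This gives a state of $\cF$ in which $c_j$ is missing and the end of $e_j$ other than $v_j$ is free.

Given an admissible pair $(R',B)$, a \emph{forward walk} is a walk from the colour missing from $R'$ which has at most $\lambda+1$ steps, has distinct edges, has all its labels in $S_1$, and has no vertex in $B$.

\begin{lemma}\label{lem:forward}
Let $(R',B)$ be admissible.
\begin{itemize}
\item[(i)] If $c$ is the last colour of a forward walk, then $W_1(c,P)\ge qp-3\eta k$.
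\item[(ii)] All but at most $5\eta s$ active edges of $R$ are the last edge of some forward walk.
\end{itemize}
\end{lemma}

\begin{proof}
Carry out a forward walk with last colour $c$, and consider the edges $av$ of colour $c$ with $a\in S_1$. Discard those for which $a$ or $v$ lies in $B$ or is a vertex of the walk. This discards weight at most $2(20\lambda+3\lambda+3)\le\eta k$. So by~\eqref{eq:row} the remaining edges have weight at least $qp-3\eta k$.

For a remaining edge $av$, the label $a$ is free in the current state. By (F2), $v$ is covered by an active edge whose other end is in $D$. This edge belongs to $R$, because $v$ is not in $B$ and not on the walk. Hence $v\in P$, which proves (i). Moreover, if the walk has at most $\lambda$ steps, then adding the step $(a,v)$ gives another forward walk.

For $0\le j\le\lambda+1$ let $T_j$ be the set of last colours of forward walks with at most $j$ steps. For $j\le\lambda$ let $X_j\subseteq P$ be the set of vertices $v$ obtained above from such walks. Then $|T_0|=1$, $|T_{j+1}|\ge|X_j|/2$ and
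\[
W_1(T_j,X_j)\ge(qp-3\eta k)|T_j| .
\]
As $|T_{\lambda+1}|\le n\le2^\lambda$, there is some $j\le\lambda$ with $|X_j|\le4|T_j|$. For this $j$, inequality~\eqref{eq:mix} gives $qp-3\eta k\le q|X_j|+2\eta k$, that is, $|X_j|\ge p-5\eta s$. Every active edge of $R$ has an end in $P$, so (ii) follows.
\end{proof}

Lemma~\ref{lem:forward} does not tell us which edges are reached. To reach a prescribed edge we also search backwards from it, and for this we first remove some edges from consideration. Start with all active edges of $R$. At any moment let $T$ be the set of colours of the edges which remain. If both ends $v$ of a remaining edge satisfy $W_2(T,v)<k/5$, delete that edge. Repeat this for as long as possible.

Call the edges which survive \emph{live}, and let $\Gamma^*$ be the set of their colours. Each live edge has an end $v$ with $W_2(\Gamma^*,v)\ge k/5$. Choose one such end and call it the \emph{head}, and call the other end the \emph{tail}. Let $H$ be the set of heads, and let $U$ be the set of ends of the deleted edges.

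\begin{lemma}\label{lem:core}
At most $200\eta s$ edges are deleted. Moreover,
\[
\sum_{c\in\Gamma}x_c(D,U)\le0.21\,s|U| .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:forward} to $(R,\emptyset)$. At least $(1-5\eta)s$ colours are last colours of forward walks. Using $p\le2s$, we get
\[
W_1(\Gamma,P)\ge(1-5\eta)s\,(qp-3\eta k)\ge kp-13\eta ks .
\]
By Lemma~\ref{lem:sample}, every vertex $v$ satisfies $W_1(\Gamma,v)-2\eta k\le W_2(\Gamma,v)\le(1+\eta)k$. Hence the non-negative numbers $(1+\eta)k-W_2(\Gamma,v)$, for $v\in P$, add up to at most $19\eta ks$. Call $v$ \emph{rich} if $W_2(\Gamma,v)\ge k/2$. Then all but at most $38\eta s$ vertices of $P$ are rich.

Suppose that at least $j=\lceil200\eta s\rceil$ edges are deleted. Let $T'$ consist of the colours of the first $j$ of them and the colour missing from $R$. At least $0.8j$ of these edges have a rich end. Choose one rich end from each such edge, and let $X$ be the set of chosen ends. By the deletion rule, each $v\in X$ has $W_2(T',v)\ge k/2-k/5$. So~\eqref{eq:mix} gives
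\[
0.24\,kj\le W_2(T',X)\le q(j+1)j+\eta k(j+1)\le204\eta\,kj,
\]
which is false. This proves the first statement, and so $|U|\le400\eta s$.

For the second statement we may assume that $U\ne\emptyset$. The deletion rule gives $W_2(\Gamma^*,U)\le k|U|/5$. Since $|\Gamma\setminus\Gamma^*|=|U|/2+1\le|U|$, inequality~\eqref{eq:mix} gives $W_2(\Gamma\setminus\Gamma^*,U)\le401\eta k|U|$. By the bound on column sums in Lemma~\ref{lem:sample},
\[
\sum_{c\in\Gamma}x_c(D_0,U)=W(\Gamma,U)\le\frac{W_2(\Gamma,U)+\eta k|U|}{q}\le\Big(\frac15+402\eta\Big)s|U| .
\]
Finally, by~\eqref{eq:unexamined} and the bound on the multiplicity,
\[
\sum_{c\in\Gamma}x_c(D\setminus D_0,U)\le\mu|D\setminus D_0||U|\le\eta s|U| .
\]
Adding the last two inequalities completes the proof.
\end{proof}

\begin{lemma}\label{lem:route}
Let $(R',B)$ be admissible, and let $e$ be a live edge which belongs to $R'$ and has both ends in $B$. Then there is a walk with at most $2\lambda+2$ steps which can be carried out from $R'$, whose last move removes $e$ and frees its tail, and which has no vertex in $B$ apart from the ends of $e$.
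\end{lemma}

\begin{proof}
A \emph{backward walk} is a non-empty walk with the following properties.
\begin{itemize}
\item It starts at a colour of $\Gamma^*$ whose edge in $R$ is disjoint from $B$.
\item Its labels lie in $S_2\setminus B$.
\item Its last step is $(a,v)$, where $v$ is the head of $e$ and $a$ is some label.
\item The edges of its other steps are disjoint from $B$. They need not be distinct.
\end{itemize}
For $j\ge1$ let $T_j$ be the set of starting colours of backward walks with at most $j$ steps, and let $X_j$ be the set of heads of the live edges with these colours. Let $X_0$ consist of the head of $e$.

Let $j\le\lambda$ and $v\in X_j$. If $j\ge1$, fix a backward walk with at most $j$ steps from the colour of the live edge at $v$. If $j=0$, take the empty walk. Consider the edges $av$ which have $a\in S_2$ and a colour $c\in\Gamma^*$. Their total weight is at least $k/5$. Discard those for which $a$ lies in $B$ or is a label of the fixed walk, and those for which the edge of $R$ of colour $c$ meets $B$. Each label accounts for weight at most $\mu$ and each colour for weight at most $1$. So we discard at most $21\lambda\mu+20\lambda\le\eta k$.

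For each remaining edge, putting $(a,v)$ in front of the fixed walk gives a backward walk from $c$. Hence
\[
W_2(T_{j+1},X_j)\ge(k/5-\eta k)|X_j| .
\]
Since $|X_{j+1}|=|T_{j+1}|\le2^\lambda$, there is some $j\le\lambda$ with $|T_{j+1}|\le2|X_j|$. For this $j$, inequality~\eqref{eq:mix} gives $k/5-\eta k\le q|T_{j+1}|+2\eta k$. So $|T_{j+1}|\ge s/6$.

By Lemma~\ref{lem:forward}(ii), some colour of $T_{j+1}$ is the last colour of a forward walk. Follow this forward walk by a backward walk from that colour. The labels are distinct because $S_1\cap S_2=\emptyset$, so we obtain a walk. The edge $e$ occurs only in its last step, since all the other edges are disjoint from $B$. If $e_i=e_{i'}$ for some $i<i'$, then deleting steps $i+1,\dots,i'$ leaves a walk with the same last step. Repeating this, we make the edges distinct, and then the walk can be carried out.
\end{proof}

Applying Lemma~\ref{lem:route} with $R'=R$ and $B$ the set of ends of $e$, we see that every tail lies in $D$.

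\subsection{The final count}

Put $D^*=D\setminus(H\cup U)$. This set consists of the tails and of the vertices of $D$ which are free in $R$. The sets $D^*$, $H$, $U$, $F$ and $Z$ partition $V$.

\begin{lemma}\label{lem:count}
There are a colour $c\in\Gamma^*$ and an edge $uv$ of colour $c$ with $u\in D^*$ and $v\in D^*\cup F\cup Z$, such that $uv$ is disjoint from the edge of $R$ of colour $c$.
\end{lemma}

\begin{proof}
There are $|H|$ tails, so $p=|H|+|H\cap D|+|U\cap D|$. For $c\in\Gamma$ we therefore have
\[
x_c(D\setminus H)\ge p+\sigma-|H\cap D|=|H|+|U\cap D|+\sigma .
\]
At most $|H|$ of this weight goes to $H$, so $x_c(D\setminus H,V\setminus H)\ge|U\cap D|+\sigma$. On the other hand,
\begin{align*}
x_c(D\setminus H,V\setminus H)
&=x_c(D^*,D^*\cup F\cup Z)+x_c(D\setminus H,U)+x_c(U\cap D,D^*)+x_c(U\cap D,F\cup Z)\\
&\le x_c(D^*,D^*\cup F\cup Z)+2x_c(D,U)+x_c(U\cap D,F\cup Z).
\end{align*}
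Sum over $c\in\Gamma^*$. By (F1) we have $|U|\le2|U\cap D|$. So, by Lemma~\ref{lem:core} and~\eqref{eq:leak}, the last two terms contribute at most $(0.84+\eta)s|U\cap D|$ in total. This is at most $|\Gamma^*||U\cap D|$, because $|\Gamma^*|\ge s-1-200\eta s\ge0.99s$. It follows that
\[
\sum_{c\in\Gamma^*}x_c(D^*,D^*\cup F\cup Z)\ge\sigma|\Gamma^*| .
\]
Hence some $c\in\Gamma^*$ has $x_c(D^*,D^*\cup F\cup Z)\ge\sigma>4$. The pairs which meet the edge of $R$ of colour $c$ contribute at most $4$ to this sum, and the lemma follows.
\end{proof}

We can now finish the proof of Lemma~\ref{lem:main}. Take $c$, $u$ and $v$ from Lemma~\ref{lem:count}. Make a list of at most three live edges: the one with tail $u$ if $u$ is a tail, the one with tail $v$ if $v$ is a tail, and lastly the one of colour $c$. These edges are distinct. Let $B$ consist of $u$, $v$, the ends of the listed edges, and the partner of $v$ in $R$ if $v\in F$. Then $|B|\le6$ and $(R,B)$ is admissible.

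Starting from $R$, apply Lemma~\ref{lem:route} to the listed edges in order. After each application, carry out the walk and add its at most $6\lambda+6$ vertices to $B$. Before the last application we have $|B|\le12\lambda+18\le20\lambda$, so the pairs we use remain admissible. Each walk avoids $B$ apart from its own last edge. It therefore leaves the later listed edges in place, and it does not cover $u$ or $v$ if they are free.

We end with a state of $\cF$ in which $c$ is missing, $u\in D$ is free, and $v$ is either free or covered by a fixed edge. This contradicts (F2). The proof of Lemma~\ref{lem:main}, and with it of Theorem~\ref{thm:frac}, is complete. \qed

\section{Concluding Remarks}

We have shown that $\nu'(n)=2n+O(\log^2n)$. We do not know whether the logarithms are needed. One factor $\log n$ comes from the size of the random sample, and the other from the number of times Lemma~\ref{lem:main} is applied.

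\medskip\noindent\textbf{Problem 1:} Is $\nu'(n)=2n+O(1)$?

\medskip
Our dependence on the multiplicity is probably not optimal, and Theorem~\ref{thm:frac} gives nothing beyond the greedy bound once $\mu\ge\sqrt n/\log n$. In particular, it does not give a polylogarithmic error term in Conjecture~\ref{conj:AB}, or in its non-bipartite version, when the multiplicities are unrestricted. For unions of cliques some dependence on $\mu$ is unavoidable: the constructions in~\cite{CPS} require an error term of order $\mu$ when $\mu$ is a small constant multiple of $n$. In our proof one factor $\mu$ is needed to make the sample an expander. The second comes from requiring in~\eqref{eq:unexamined} that only a fraction $O(1/\mu)$ of the covered vertices of $D$ escape the sampling.

\medskip\noindent\textbf{Problem 2:} Does Theorem~\ref{thm:frac} remain true when $\mu^2\log^2n$ is replaced by $\mu(\log n)^{O(1)}$?

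\end{document}
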